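# Limit laws for the instability threshold of $q$-breathers in Discrete Nonlinear Schrödinger arrays with weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** $q$-Breathers are periodic orbits continued from the normal modes of a lattice. In a disordered array their instability threshold is random. It has been estimated from a single pair of sideband modes, which gives the clean value on average and a spread proportional to the disorder strength $D$. We derive limit distributions of the threshold for the Discrete Nonlinear Schrödinger chain of $N$ sites, keeping all modes and controlling all errors. The single-pair estimate applies only for $D\ll N^{-3/2}$. For stronger disorder the threshold of fast instability scales as $D^{1/2}N^{-1/4}$, and we obtain its law and the whole crossover explicitly. The very first instability has a different origin. For $N^{-5/6+\delta}\le D\le N^{-1/2-\delta}$ its threshold is asymptotically exponential, with mean $4\pi^2/[N K(\sin\theta)]$, where $\theta$ is the seed wave number and $K$ the complete elliptic integral. This law depends neither on the strength nor on the distribution of the disorder, and it holds in both halves of the band.

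---

Resonances decide whether a lattice keeps its energy in one vibrational mode or shares it with the others. Nonlinearity couples the modes and tunes them into resonance, while disorder displaces their frequencies and lifts selection rules. Arrays of waveguides, oscillators and optical traps have both features, so the amplitude at which a mode loses stability varies from sample to sample. The basic question is how this amplitude is distributed.

Much is known about each ingredient alone. Nonlinear standing waves in infinite clean chains have oscillatory instabilities at arbitrarily small amplitude [1], and in finite chains instabilities may occur in separate windows [2,3]. Linear chains with site disorder of strength $D$ pass from extended to localized modes at $D\sim N^{-1/2}$ [4].

$q$-Breathers (QBs) are exact periodic solutions localized in the normal mode space. They were found in the Fermi-Pasta-Ulam (FPU) chain [5] and then in the Discrete Nonlinear Schrödinger (DNLS) chain [6]. Ivanchenko extended them to weak disorder [7,8]. For the DNLS chain he retained the two neighbors $q_0\pm1$ of a seed mode $q_0<N/2$ and obtained a threshold with an unchanged mean and a spread proportional to $D\sqrt N$. He inferred that about half of all long chains are unstable at very small nonlinearity, and left the case $q_0>N/2$ open [7]. Recent threshold studies concern non-random chains [3,9], or a random-matrix model of a vortex [10]. To our knowledge the estimate of Ref. [7] has not been improved.

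In this paper we treat the full stability problem for $N\to\infty$ and prove three limit laws. Equation (16) describes the fast instability for $D\sim N^{-3/2}$ and contains the result of Ref. [7] as a limiting case. Equation (19) describes it for larger $D$, where distant sidebands take over. Our main result, Eq. (22), gives the exact stability threshold, which is set by resonances that momentum conservation forbids in the clean chain.

The model is that of Ref. [7]:
$$
i\dot\psi_n=(H\psi)_n+\mu|\psi_n|^2\psi_n,\qquad (H\psi)_n=J_{n-1}\psi_{n-1}+J_n\psi_{n+1}. \tag{1}
$$
Here $J_n=1+D\kappa_n$, $L=N+1$, $\psi_0=\psi_L=0$ and $\sum|\psi_n|^2=1$. The $\kappa_n$ are independent, with mean zero, variance $\sigma^2$ and a common density $f$ of bounded variation supported in $[-1/2,1/2]$. The uniform density is an example.

Write $H=H^c+V$. The clean matrix $H^c$ has the modes $e_p(n)=\sqrt{2/L}\sin n\theta_p$ and the levels $\varepsilon_p=2\cos\theta_p$, where $\theta_p=\pi p/L$. The levels of $H$ are $E_1>\dots>E_N$, with normalized eigenvectors $u_p$, and $E_{L-p}=-E_p$. We put $\bar p=\min(p,L-p)$ and abbreviate the mode index $q_0$ to $0$. Fix $0<\delta<1/6$. Throughout,
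$$
L\to\infty,\qquad \theta_0\to\theta\in(0,\pi)\setminus\{\pi/2\},\qquad 0<D\le L^{-1/2-\delta}. \tag{2}
$$
The natural measure of disorder is $s=\sqrt2\,\sigma DL^{3/2}$.

The QB is the solution $\psi=\phi e^{-iEt}$ with real $\phi$, continued from $u_0$. Perturbing $\phi$ by $\zeta_+e^{-i\omega t}+\zeta_-^*e^{i\omega^*t}$ gives
$$
\begin{pmatrix}A-\omega&B\\ B&A+\omega\end{pmatrix}\begin{pmatrix}\zeta_+\\ \zeta_-\end{pmatrix}=0,\qquad A=H-E+2\mu\phi^2,\quad B=\mu\phi^2. \tag{3}
$$
Let $\Gamma(\mu)=\max\operatorname{Im}\omega$ be the growth rate, and set $\rho=\mu/L$ and $g=L\mu$. We shall see that $\Gamma$ is asymptotically at most $\rho/2$. We therefore define the exact threshold and, for fixed $0<\nu<1$, the threshold of fast instability:
$$
\mu^*=\inf\{\mu>0:\Gamma>0\},\qquad \mu^*_\nu=\inf\{\mu>0:\Gamma>\nu\rho/2\}. \tag{4}
$$

The method has two steps. First, for a frozen realization, we reduce stability to the detunings
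$$
y_{pq}=L^2(2E_0-E_p-E_q), \tag{5}
$$
whose clean values are denoted $y^c_{pq}$. Second, we find the statistics of the detunings near zero. Below, $c$ and $C$ are positive constants independent of $L$ that may change from line to line, and $\tilde O$ hides powers of $\ln L$. A quantity is *negligible* if it is smaller than every power of $1/L$.

We begin with the linear problem. Let $V_{pq}=(e_p,Ve_q)$ and $v=DL^{-1/2}\ln L$, and consider the convex set
$$
\mathcal C=\{\kappa:\ |\kappa_n|\le1,\ |V_{pq}|\le v\ \text{ for all } n,p,q\}. \tag{6}
$$
Each $V_{pq}$ is linear in $\kappa$, with coefficients at most $4D/L$. By Hoeffding's inequality, $\kappa\in\mathcal C/2$ except with negligible probability. All deterministic estimates below are uniform on $\mathcal C$.

Let $m_p=(\varepsilon_p+\varepsilon_{p+1})/2$. Since $|\varepsilon_p-\varepsilon_r|\ge c\bar p|p-r|/L^2$, we have
$$
\eta_p:=v\sum_r|\varepsilon_r-m_p|^{-1}=\tilde O(s/\bar p).
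$$
The matrix $H-m_p$ is congruent to $\operatorname{sign}(H^c-m_p)+T$, where $T=|H^c-m_p|^{-1/2}V|H^c-m_p|^{-1/2}$ has Hilbert-Schmidt norm at most $\eta_p$. Thus $T$ is the sum of a matrix of norm below one, which does not change the signature, and a matrix of rank at most $\eta_p^2$. Hence
$$
\big|\#\{r:E_r>m_p\}-p\big|\le\eta_p^2. \tag{7}
$$

Put $\gamma=\delta/10$ and $P=(1+s)L^\gamma$. Call a mode *regular* if $\bar p\ge P$, and an *edge mode* otherwise. For a regular mode $\eta_p=O(L^{-c})$, so (7) gives $m_p<E_p\le m_{p-1}$.

Expand $u_p=\sum_r\alpha_re_r$. The eigenvalue equation gives $|\alpha_r|\le v\|\alpha\|_1/|E_p-\varepsilon_r|$, so $\sum_{r\ne p}|\alpha_r|=O(L^{-c})$. Its $p$th component then gives $E_p=\varepsilon_p+V_{pp}+O(vL^{-c})$. Evaluating $V_{pp}$, with $\bar\kappa=L^{-1}\sum\kappa_n$, we obtain
$$
\|u_p-e_p\|_\infty=O(L^{-1/2-c}),\qquad E_p=(1+D\bar\kappa)\varepsilon_p+\frac{s}{L^2}(\xi_p+r_p), \tag{8}
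$$
$$
\xi_p=-\frac1\sigma\sqrt{\frac2L}\sum_n\kappa_n\cos[(2n+1)\theta_p],\qquad \langle\xi_p\xi_q\rangle=\delta_{pq}-\delta_{p+q,L}+O(1/L). \tag{9}
$$
The remainder $r_p$ is $O(L^{-c})$. So is the Euclidean norm of its gradient in $\kappa$, by the first estimate in (8) and the identity $\partial E_p/\partial\kappa_n=2Du_p(n)u_p(n+1)$. A regular level is at distance at least $c\bar p/L^2$ from all others. For regular $p,q$,
$$
y_{pq}=(1+D\bar\kappa)\,y^c_{pq}+s\,[\,2\xi_0-\xi_p-\xi_q+O(L^{-c})\,]. \tag{10}
$$

Next we continue the seed mode over the range $|g|\le X(1+\sqrt s)$, where $X$ is any fixed number. In this range $\mu=O(L^{-1/2-\delta/2})$. Write $\phi=(1-\|\chi\|^2)^{1/2}u_0+\chi$ with $\chi\perp u_0$, and let $\Pi$ project onto $u_0^\perp$. The stationary equation becomes
$$
E=E_0+\mu\frac{(u_0,\phi^3)}{(u_0,\phi)},\qquad \chi=-\mu(H-E)^{-1}\Pi\phi^3 .
$$
On the ball $\|\chi\|\le L^{-1/2}$ we have $\|\phi\|_\infty=O(L^{-1/2})$. There $\phi^3$ has norm and Lipschitz constant $O(1/L)$, while the resolvent on $u_0^\perp$ is $O(L)$. The second equation is therefore a contraction with constant $O(\mu)$. Its solution is analytic in $(\kappa,\mu)$, with $\|\chi\|=O(\mu)$ and $\|\partial_\mu\chi\|=O(1)$. Using $\sum_ne_0^4=3/(2L)$, we find
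$$
\partial_\mu(\mu\phi_n^2)=e_0(n)^2+O(L^{-1-c}),\qquad \partial_\mu E=\frac3{2L}+O(L^{-1-c}). \tag{11}
$$
All but $O(L^{-c})$ of the norm of this QB lies in the clean seed mode.

Let us turn to stability. Suppose that $\omega$ is not real. The imaginary part of the quadratic form of (3) gives $\|\zeta_+\|=\|\zeta_-\|$, which we normalize to one. Then $\|(H-E_0\mp\omega)\zeta_\pm\|=O(\rho)$, so there are modes $p,q$ with
$$
E_p-E_0-\omega=O(\rho),\qquad E_q-E_0+\omega=O(\rho),\qquad |y_{pq}|\le Cg. \tag{12}
$$
The indices $p,q,q_0$ are distinct, because otherwise $\omega=O(\rho)$. To exclude this, note that the disk $|\omega|<c/L$ contains exactly two eigenvalues, as it does at $\mu=0$. One is zero, with eigenvector $(\phi,-\phi)$. The symmetry $\omega\to-\omega$ forces the other to vanish too.

For regular $p,q$ we eliminate from (3) all components except $(u_p,0)$ and $(0,u_q)$. Put $\Omega=L^2[\omega-(E_p-E_q)/2]$, and let $\Omega$ and $y=y_{pq}$ be $O(1+\sqrt s)$. The eliminated block has an inverse of norm $O(L^2/P)$, so its contribution is $\rho\,O(g/P)=\rho\,O(L^{-\gamma})$. By (8) and (11), the exact Schur complement, multiplied by $L^2$, is
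$$
M=\begin{pmatrix}\frac12(g-y)-\Omega&gb_{pq}\\ gb_{pq}&\frac12(g-y)+\Omega\end{pmatrix}+gR,\qquad b_{pq}=L\sum_ne_0^2e_pe_q. \tag{13}
$$
We used $2L\sum_ne_0^2e_p^2-3/2=1/2$. For the one exceptional index $L-q_0$, the diagonal entry has an extra term $g$. The matrix $R$ is symmetric, analytic in $(\kappa,g,\Omega)$, and real for real arguments. The same resolvent bound and (11) show that $R$, $\partial_\Omega(gR)$ and $\partial_g(gR)$ are $O(L^{-c})$.

For $p\ne q$ the coupling $b_{pq}$ vanishes unless $\pm\theta_p\pm\theta_q\equiv2\theta_0\pmod{2\pi}$. Writing the two signed angles as $\theta_0\pm\alpha$, we then have $\varepsilon_p+\varepsilon_q=2\varepsilon_0\cos\alpha$. Since $\varepsilon_0$ stays away from zero, this gives a selection rule. *Among pairs with $\varepsilon_p+\varepsilon_q=2\varepsilon_0+o(1)$, only the sidebands $q_0\pm k$ with $k=o(L)$ have $b_{pq}\neq0$, and for them $b_{pq}=1/2$.* We write $y_k$ for the detuning of the $k$th sideband pair.

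Three cases can occur in (12).

(i) For sidebands, $\det M=0$ reads $4\Omega^2=(g-y_k)^2-g^2+o(g^2)$. Conversely, if $|y_k|\le2g$, Rouché's theorem gives an eigenvalue within $o(g)$ of each root of the leading part.

(ii) For other regular pairs $b_{pq}=0$, so $\operatorname{Im}\Omega=o(g)$.

(iii) If $p$ or $q$ is an edge mode, we use $\operatorname{Im}\omega=\operatorname{Im}(\zeta_+,B\zeta_-)$. As $\|V\|\le2D\to0$, the vectors $\zeta_\pm$ consist, up to $o(1)$ in norm, of clean modes with levels $E_p+o(1)$ and $E_q+o(1)$. By the selection rule $e_0^2$ does not connect these modes. So $\operatorname{Im}\omega=o(\rho)$.

Altogether, uniformly for $0<g\le X(1+\sqrt s)$,
$$
\frac{2\Gamma}{\rho}=\max_k\big[1-(1-y_k/g)^2\big]_+^{1/2}+o(1). \tag{14}
$$
Only positive $y_k$ contribute. The $k$th term first reaches $\nu$ at $g=y_k/\beta_\nu$, where $\beta_\nu=1+\sqrt{1-\nu^2}$. Therefore
$$
\beta_\nu L\mu^*_\nu=(1+o(1))\min\{y_k:\ y_k>0\} \tag{15}
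$$
whenever either side is $O(1+\sqrt s)$.

We can now find the statistics, starting with bounded $s$. The clean detunings are $y_k^c=4L^2\cos\theta_0\,[1-\cos(\pi k/L)]$. They obey $|y_k^c|\ge ck^2$, and $y_k^c\sim ak^2$ for $k=o(L)$, where $a=2\pi^2\cos\theta$. Any fixed set of $k$ is handled by (9), (10) and the central limit theorem. For large $k$, Chebyshev's inequality gives $\Pr(\kappa\in\mathcal C,\,|y_k|\le C)=O(k^{-4})$, which is summable. This proves the first law.

*If $s\to s_\infty\in[0,\infty)$, then in distribution*
$$
\beta_\nu L\mu_\nu^*\ \to\ \min\{Y_k:\ k\ge1,\ Y_k>0\},\qquad Y_k=ak^2+s_\infty(2z_0+\sqrt2z_k), \tag{16}
$$
*where the $z_k$ are independent standard normal variables and the minimum of the empty set is $\infty$.*

For $\theta<\pi/2$ and small $s$, the minimum is almost always $Y_1$. Letting $\nu\to0$, we recover the clean value $\mu_c=\pi^2\cos\theta/L$ and the spread $\sigma D\sqrt{3L}$ of Ref. [7]. When $Y_1$ turns negative, however, the threshold does not drop to zero. It passes to another sideband. For $\theta>\pi/2$, any $s_\infty>0$ creates, with positive probability, a fast instability that the clean chain lacks on this scale.

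For $s\to\infty$ we must resolve the detunings on a scale that can be finer than the error in (10). We use the following local limit estimate.

*Fix $m$. Let $G$ be an $m\times(N-1)$ matrix with entries $O(L^{-1/2})$ and $GG^T\ge c$. Let $r:\mathcal C\to\mathbb R^m$ have supremum and Lipschitz constant $O(L^{-c})$. Then for every box $Q$, up to a negligible term,*
$$
\Pr(\kappa\in\mathcal C,\ G\kappa+r\in Q)=\Pr\big(\mathcal N(0,\sigma^2GG^T)\in Q\big)+O(L^{-c})|Q|. \tag{17}
$$

First let $r=0$. Bounded variation gives $|\hat f(t)|\le(1+ct^2)^{-1/2}$. At least $cL$ components of $G^Tt$ exceed $c|t|/\sqrt L$ in modulus. So the characteristic function of $G\kappa$ is bounded by $(1+c|t|^2/L)^{-cL}$, whose integral over $|t|>\ln L$ is negligible. For $|t|\le\ln L$ it differs from the Gaussian one by $\tilde O(L^{-1/2})$. Fourier inversion gives (17).

For general $r$, extend each component to all $\kappa$ with the same bounds. We split off a Gaussian part of the disorder, a standard device in limit theorems [11]. The density $f$ is bounded below on some interval. It therefore dominates $c/\ln L$ times a Gaussian of width $1/\ln L$, centered in that interval and truncated to it. The truncated mass is negligible. So we may generate $\kappa$ by putting each bond in a set $S$ independently with probability $c/\ln L$, and drawing $\kappa_n$ from this Gaussian on $S$ and from the residual law elsewhere.

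Let $G_S$ consist of the columns in $S$. By Hoeffding's inequality, $G_SG_S^T\ge c/\ln L$ except with negligible probability. Condition on $S$, on the bonds outside $S$, and on the projection of $\kappa_S$ onto $\ker G_S$. Then $Z=G\kappa$ is Gaussian, its density and the gradient of its density are $\tilde O(1)$, and
$$
\kappa=\kappa'+G_S^T(G_SG_S^T)^{-1}Z
$$
with $\kappa'$ fixed. The map $Z\mapsto Z+r(\kappa)$ is thus a bijection that moves points by $\tilde O(L^{-c})$ and has Jacobian $1+\tilde O(L^{-c})$. It changes the conditional density by $\tilde O(L^{-c})$ uniformly. Averaging over the conditioning proves (17).

We apply this to count small detunings. Call a pair $p<q$ of regular modes *near* if $|y^c_{pq}|\le s\ln^2L$. All other regular pairs have $|y_{pq}|\ge\frac12s\ln^2L$ on $\mathcal C$. For near pairs, the term $D\bar\kappa y^c_{pq}$ in (10) can be absorbed in the remainder. Since $P\gg s\ln^2L$, each mode belongs to at most one near pair, and $q_0$ belongs to none. Call a near pair *generic* unless it contains $L-q_0$ or $L/2$. At most two are not generic.

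Regard generic pairs as the edges $\{\bar p,\bar q\}$ of a graph. Its degrees are at most two. It has no cycles: a cycle would use each of its vertices once as $p$ and once as $L-p$, so the sums $\varepsilon_p+\varepsilon_q=2\varepsilon_0+o(1)$ would add up to zero. Removing leaves one at a time shows that the forms $2\xi_0-\xi_p-\xi_q$ of any $m$ distinct generic pairs are linearly independent. Their coefficients are integers, so (9) bounds their covariance from below, and (17) applies. If no two pairs share a vertex, the covariance is that of $2z_0+\sqrt2z_j$, $j=1,\dots,m$, up to $O(1/L)$.

Take an interval $I$ of length $O(\sqrt s)$ and a family $\mathcal P$ of $\tilde O(s/|I|)$ generic pairs. Define
$$
\Lambda(z)=\sum_{\mathcal P}\Pr\big(y^c_{pq}+2sz+\sqrt2sz_1\in I\big),
$$
and suppose that $\Lambda$ is uniformly bounded and converges pointwise to $\Lambda_\infty$.

The $m$th factorial moment of the number of detunings in $I$ is the sum of (17) over ordered $m$-tuples of distinct pairs, with $|Q|=(|I|/s)^m$. The errors add up to $\tilde O(L^{-c})$. Tuples that share a vertex contribute $\tilde O(|I|/s)$. They will be absent in our first application, and this bound will tend to zero in the second. Terms of $\Lambda^m$ with a repeated pair contribute $O(|I|/s)$. So the moment tends to $\langle\Lambda_\infty(z_0)^m\rangle$, and the Bonferroni inequalities give
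$$
\Pr(\text{no pair in }\mathcal P\text{ has }y_{pq}\in I)\to\big\langle e^{-\Lambda_\infty(z_0)}\big\rangle. \tag{18}
$$

First let $\mathcal P$ be the near sidebands, and $I=(0,x\sqrt{2\pi|a|s}\,]$. There are $\tilde O(\sqrt s)$ of them, and they share no vertices. Any interval of length $s$ contains $O(\sqrt s)$ of the $y^c_k$, so $\Lambda$ is bounded. Moreover,
$$
\Lambda(z)=\frac{|I|}{2\sqrt\pi\,s}\sum_{k\ge1}e^{-(ak^2+2sz)^2/4s^2}+o(1),
$$
which is a Riemann sum in $t=k\sqrt{|a|/2s}$. With (15) and the symmetry of $z_0$, this proves the second law.

*If $s\to\infty$, then for every $x>0$*
$$
\Pr\Big(\mu_\nu^*>\frac{x\sqrt{2\pi|a|s}}{\beta_\nu L}\Big)\to\int_{-\infty}^\infty\frac{dz}{\sqrt{2\pi}}\exp\Big[-\frac{z^2}2-x\int_0^\infty e^{-(t^2+z)^2}dt\Big]. \tag{19}
$$

Thus $\mu_\nu^*$ is of order $\sqrt s/L\propto D^{1/2}L^{-1/4}$. In the half $\theta<\pi/2$, disorder raises the threshold of fast instability far above $\mu_c$ with probability tending to one.

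The exact threshold requires all pairs. From now on we also assume $D\ge L^{-5/6+\delta}$, so that $s\ge cL^{2/3+\delta}$. When counting pairs we may take $\theta<\pi/2$, since the reflection $p\to L-p$ only reverses the signs of the detunings.

We first dispose of *edge pairs*, those containing an edge mode, for which perturbation theory is unavailable. For every $\kappa\in\mathcal C$ and every fixed $j$,
$$
\#\{\text{edge pairs with }|y_{pq}|\le s\ln^jL\}=\tilde O(sL^{-\gamma}). \tag{20}
$$
Indeed, such a pair has $p<P$ and $E_q=2\varepsilon_0-2+o(1)$. The level spacing there is of order $1/L$, so each $p$ has at most one partner. This settles $p\le sL^{-\gamma}$.

For larger $p$, (7) places $E_p$ between the clean levels $\varepsilon_{p\pm d}$, with $d=\tilde O(L^{2\gamma})$. These $E_p$ lie in an interval of length $O(P^2/L^2)$, which leaves $O(P^2/L)$ partners $q$. Each partner confines $E_p$ to a window of width $\tilde O(s/L^2)$. The clean spacing there is at least $csL^{-\gamma-2}$, so the window admits $\tilde O(L^{2\gamma})$ values of $p$. The product is $\tilde O(s^2L^{4\gamma-1})=\tilde O(sL^{-6\gamma})$, which proves (20).

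Now use the conditioning from the proof of (17), with $Z=\xi_0$, so that $\kappa=\kappa'+Zh$. By Hoeffding's inequality, the following hold except with negligible probability:

- $d\xi_q/dZ=-\delta_{q,L-q_0}+o(1)$ for all $q\ne q_0$;
- $\sqrt Lh_n=\tilde O(1)$, and its average over any $\lceil L^\gamma\rceil$ consecutive sites is $\tilde O(L^{-\gamma/2})$.

An edge mode with $p<P$ varies slowly in space, because $\|\nabla u_p\|^2=(u_p,(2-H^c)u_p)=O(P^2/L^2+D)=O(L^{-18\gamma})$. Replacing $u_p(n)u_p(n+1)$ by the running average of $u_p^2$ over $\lceil L^\gamma\rceil$ sites therefore costs $O(L^{-8\gamma})$ in $\ell^1$. Hence
$$
\frac{L^2}{s}\frac{dE_p}{dZ}=\frac{\sqrt2}{\sigma}\sum_n\sqrt Lh_n\,u_p(n)u_p(n+1)=o(1).
$$
The averaging property also makes the $\bar\kappa$ term in (8) contribute $o(1)$ in these units. So $s\le dy_{pq}/dZ\le4s$ for all regular $q\ne q_0$.

The line $\kappa'+Zh$ meets $\mathcal C$ in a $Z$-interval of length $O(\ln L)$, since $|V_{00}|\le v$. Apply (20) at one point of this interval. It shows that only $\tilde O(sL^{-\gamma})$ edge pairs satisfy $|y_{pq}|\le\ln L$ anywhere on it. Each does so on a set of length $\tilde O(1/s)$, and the density of $Z$ is $\tilde O(1)$. Thus the probability that some edge pair has $|y_{pq}|\le\ln L$ is $\tilde O(L^{-\gamma})$.

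For near sidebands and non-generic near pairs, the corresponding probability is $\tilde O(s^{-1/2})$, by (17) with $m=1$. Only the family $\mathcal P$ of generic pairs other than sidebands remains.

Counting this family is a lattice point problem. Van der Corput's theorem [12] states that a smooth convex plane domain whose radius of curvature lies between $cL$ and $CL$ contains $\text{area}+O(L^{2/3})$ integer points, with a constant depending only on $c$ and $C$. We apply it to the domains $\cos(\pi p/L)+\cos(\pi q/L)\ge w$ in $[-L,L]^2$, with $w$ close to $2\cos\theta\in(0,2)$. The hypothesis holds because the curvature of $\cos\alpha+\cos\alpha'=w$ is a positive multiple of $w(1-\cos\alpha\cos\alpha')>0$.

The area is governed by the density of states of the square lattice, which at energy $4\cos\theta$ equals $K(\sin\theta)/2\pi^2$ [13]. Here $K(k)=\int_0^{\pi/2}(1-k^2\sin^2t)^{-1/2}dt$. Pairs $0<p<q$ fill one eighth of the square, and the axes and diagonals contribute $O(1)$ points to the thin annuli in question. We subtract the sidebands, the non-generic pairs and, by (20) at $\kappa=0$, the edge pairs. For every interval $I'\subset[-s\ln^2L,s\ln^2L]$ this gives
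$$
\#\{(p,q)\in\mathcal P:\ y^c_{pq}\in I'\}=\frac{K(\sin\theta_0)}{4\pi^2}|I'|+O(sL^{-c}). \tag{21}
$$

Take $I=(0,x]$. As a function of $y^c_{pq}$, the summand of $\Lambda$ has integral $x$ and total variation $O(1/s)$. Summation by parts with (21) shows that $\Lambda$ is bounded and tends to $xK(\sin\theta)/4\pi^2$ for every $z$. By (18), the least positive detuning $Y$ in $\mathcal P$ is asymptotically exponential, with rate $K(\sin\theta)/4\pi^2$. This step is akin to the Poisson law for lattice points in a random strip [14].

It remains to identify $L\mu^*$ with $Y$. Suppose that the QB is unstable at some $g\le x$. With probability tending to one, the pair in (12) belongs to $\mathcal P$, so $M_{12}=o(g)$. Since $\|\zeta_+\|=\|\zeta_-\|$ and the eliminated components are $O(L^{-c})$, the two components of the null vector of $M$ have asymptotically equal moduli. Hence $M_{11}$ and $M_{22}$ are $o(g)$. Adding them gives $y_{pq}=g(1+o(1))$. So there is no instability below $g=Y(1-o(1))$.

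Conversely, we must show that a resonance in $\mathcal P$ does cause instability, although its leading coupling vanishes. Fix such a pair, and let $\mathcal U$ be the open subset of $\operatorname{int}\mathcal C$ where $|y_{pq}|<2x$. The equations $M_{11}=M_{22}=0$ read
$$
\Omega=\tfrac12g(R_{11}-R_{22}),\qquad g=y_{pq}-g(R_{11}+R_{22}).
$$
By contraction they have a unique real solution $(\Omega_\times,g_\times)$ in the square $|\Omega|,|g|\le3x$. It is analytic on $\mathcal U$, and $g_\times=y_{pq}(1+o(1))$.

Let $F(\kappa)$ be the value of $R_{12}$ at this solution, and put $\Delta=g_\times F$. At $g=g_\times$, with $\Omega'=\Omega-\Omega_\times$, the derivative bounds on $gR$ give
$$
-\det M=\Omega'^2+\Delta^2+o(|\Omega'|^2+\Delta^2).
$$
If $\Delta\neq0$, Rouché's theorem gives a root in the disk $|\Omega'-i|\Delta||<|\Delta|/2$, and the QB is unstable. So it suffices to prove that $F\ne0$ almost everywhere in $\mathcal U\cap\mathcal C/2$.

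Otherwise $F$, being analytic, vanishes on a whole component of $\mathcal U$ that meets $\mathcal C/2$. Start from a point of that component in $\mathcal C/2$, and move along the coefficient vector of $2\xi_0-\xi_p-\xi_q$. The detuning changes at a rate of order $s$, so it can be brought monotonically to zero by a displacement $O(1/s)$. This changes each $V_{rr'}$ by $o(v)$, and the path stays in $\mathcal U$. Where $y_{pq}=0$ we have $g_\times=0$ and $F=L\sum_nu_0^2u_pu_q$. This overlap would therefore vanish on an open piece of the surface
$$
\Sigma=\{J\in(0,\infty)^{N-1}:\ E_p+E_q=2E_0\}.
$$

The eigenvalues $E_r$ and weights $u_r(1)^2$ are global analytic coordinates on Jacobi matrices with positive off-diagonal entries, and the diagonal vanishes exactly when the spectral measure is even [15]. In these coordinates $\Sigma$ is a hyperplane section of a convex set. It is thus a connected analytic manifold, and the overlap would vanish on all of it.

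To see that it does not, take the spectrum of any point of $\Sigma$ and realize it by uncoupled dimers, plus one final site if $N$ is odd. Give the first three dimers the couplings $|E_p|,|E_0|,|E_q|$, which are distinct and nonzero for a generic pair. Join the pieces by bonds of small strength $\tau$. The levels move by $O(\tau^2)$, so a change $O(\tau^2)$ of the second dimer returns the chain to $\Sigma$. On that dimer $u_0^2=1/2+O(\tau)$ and, up to $O(\tau^2)$,
$$
u_p=\pm\frac{\tau\,(E_p,\,|E_0|)}{\sqrt2\,(E_p^2-E_0^2)},\qquad u_q=\pm\frac{\tau\,(|E_0|,\,E_q)}{\sqrt2\,(E_q^2-E_0^2)}.
$$
Elsewhere $u_0^2u_pu_q=O(\tau^3)$. Using $E_p+E_q=2E_0$, we obtain
$$
\sum_nu_0^2u_pu_q=\pm\frac{\tau^2E_0^2}{2(E_p^2-E_0^2)(E_q^2-E_0^2)}+O(\tau^3)\neq0 .
$$
This is a contradiction. Hence $L\mu^*/Y\to1$ in probability, which proves the main result.

*Let $L^{-5/6+\delta}\le D\le L^{-1/2-\delta}$ and $\pi q_0/L\to\theta\in(0,\pi)\setminus\{\pi/2\}$. Then for every $x>0$*
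$$
\boxed{\ \Pr(L\mu^*>x)\ \to\ \exp\Big[-\frac{K(\sin\theta)}{4\pi^2}\,x\Big].\ } \tag{22}
$$

Neither $D$ nor $f$ appears in this law. Disorder only randomizes the detunings and makes the couplings nonzero, while the density of resonances is fixed by the clean dispersion relation. The law is symmetric under $\theta\to\pi-\theta$. So the two halves of the band, which behave quite differently in the clean chain [6], acquire the same threshold statistics.

The spread predicted by the single-pair formula exceeds the width of (22) by a factor of order $s$. Also, (22) has no atom at zero, so in this range no finite fraction of samples is unstable at $\mu\ll1/L$. On the contrary, $K(\sin\theta)|\cos\theta|\le\pi/2$. For $\theta<\pi/2$ the mean of the limit law is therefore at least $8/\pi$ times the clean sideband threshold $\mu_c$. The QB stays stable all the way up to $\mu_c$ with limiting probability at least $e^{-\pi/8}>2/3$.

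These results give a two-stage picture of the loss of stability. Narrow windows with slow growth, $\Gamma=o(\rho)$, appear at $\mu\sim1/L$. Growth at a rate comparable to the nonlinear frequency shift begins only at $\mu\sim D^{1/2}L^{-1/4}$. An experiment or computation that resolves only the faster rates should see (19) rather than (22).

In summary, we have found the limit distribution of the threshold of fast instability for all $D\le N^{-1/2-\delta}$, and that of the exact linear stability threshold for $N^{-5/6+\delta}\le D\le N^{-1/2-\delta}$. The upper limit is the scale at which Anderson localization sets in. The exponent $5/6$ comes from the lattice point error $L^{2/3}$, and we have not determined the exact threshold below it. Seeds at the band center or the band edges, and the corresponding laws for FPU chains, also remain open.

---

[1] A. M. Morgante, M. Johansson, G. Kopidakis, and S. Aubry, Physica D **162**, 53 (2002); arXiv:nlin/0104025.

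[2] J. L. Marín and S. Aubry, Physica D **119**, 163 (1998).

[3] W. Fu, Z. Wang, Y. Zhang, and H. Zhao, arXiv:2501.16821.

[4] E. Kritchevski, B. Valkó, and B. Virág, Commun. Math. Phys. **314**, 775 (2012); arXiv:1107.3058.

[5] S. Flach, M. V. Ivanchenko, and O. I. Kanakov, Phys. Rev. Lett. **95**, 064102 (2005).

[6] K. G. Mishagin, S. Flach, O. I. Kanakov, and M. V. Ivanchenko, New J. Phys. **10**, 073034 (2008); arXiv:0801.1055.

[7] M. V. Ivanchenko, Pis'ma Zh. Eksp. Teor. Fiz. **89**, 170 (2009); arXiv:0812.2577.

[8] M. V. Ivanchenko, Phys. Rev. Lett. **102**, 175507 (2009); arXiv:0812.0845.

[9] L. Deng, H. Yu, Z. Zhu, W. Fu, Y. Wang, and L. Huang, arXiv:2410.06575; see also *Impact of on-site potentials on $q$-breathers in nonlinear chains*, arXiv:2503.05566.

[10] *Random-matrix theory of vortex stability in a chaotic Bose-Einstein condensate*, arXiv:2612.36945.

[11] V. Bally and L. Caramellino, Bernoulli **22**, 2442 (2016).

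[12] J. G. van der Corput, Math. Ann. **81**, 1 (1920); M. N. Huxley, *Area, Lattice Points, and Exponential Sums* (Oxford University Press, 1996).

[13] E. N. Economou, *Green's Functions in Quantum Physics*, 3rd ed. (Springer, 2006), Ch. 5.

[14] Ya. G. Sinai, Adv. Soviet Math. **3**, 199 (1991); P. Major, Probab. Theory Relat. Fields **92**, 423 (1992).

[15] J. Moser, Adv. Math. **16**, 197 (1975); P. Deift, *Orthogonal Polynomials and Random Matrices: A Riemann-Hilbert Approach* (Courant Lecture Notes 3, 1999), Ch. 2.
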